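# The Bogomolov–Miyaoka–Yau inequality for surface pairs with arbitrary singularities

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

Let $X$ be a normal complex projective surface and let $D=\sum a_iD_i$ be a boundary, that is, a $\mathbb Q$-divisor with $0\le a_i\le 1$. Langer [La2] attached a local orbifold Euler number $e_{\rm orb}(x;X,D)$ to each point of $X$ and put
$$e_{\rm orb}(X,D)=e_{\rm top}(X)-\sum a_i\,e_{\rm top}(D_i-\operatorname{Sing}(X,D))+\sum_{x\in \operatorname{Sing}(X,D)}(e_{\rm orb}(x;X,D)-1).$$
His main theorem says that $3e_{\rm orb}(X,D)\ge (K_X+D)^2$ if $(X,D)$ is log canonical (lc) and $K_X+D$ is $\mathbb Q$-effective, with equality only if $K_X+D$ is nef.

The number $e_{\rm orb}(X,D)$ is defined for all singularities, but the inequality can fail as soon as one leaves the lc range. It fails for the six lines joining four general points of $\mathbb P^2$, taken with any coefficient above $2/3$. In this paper we remove the hypothesis on singularities and find the optimal inequality.

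The correction term is Wahl's volume. Let $f\colon\tilde X\to X$ be a log resolution with reduced exceptional divisor $E$, and put $\Delta=f^{-1}_*D+E$. The $f$-nef part of the relative Zariski decomposition of $K_{\tilde X}+\Delta$ has the form $f^*(K_X+D)-Z$, where $Z\ge0$ is exceptional. We set
$$V=V(X,D)=-Z^2 .$$
This is the sum of the local invariants $-P\cdot P$ of [Wa1] and [Wa4, Section 3]. It is independent of $f$, and a point contributes to it exactly when it is not lc. For example, an ordinary singular point of $D$ of multiplicity $m>2$ on a smooth surface contributes $(m-2)^2$.

**Theorem 0.1.** *Let $X$ be a normal projective surface with a boundary $D$ such that $K_X+D$ is pseudoeffective. Then*
$$e_{\rm orb}(X,D)\ \ge\ \begin{cases}\frac13(K_X+D)^2-\frac14V&\text{if }\ (K_X+D)^2\ge\frac94V,\\[4pt] \sqrt{V\cdot(K_X+D)^2}-V&\text{if }\ 0\le (K_X+D)^2\le\frac94V,\\[4pt] \frac14(K_X+D)^2-V&\text{if }\ (K_X+D)^2\le0.\end{cases}$$
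*If $(K_X+D)^2\ge0$ and equality holds, then $K_X+D$ is nef and $e_{\rm orb}(x;X,D)=0$ at every non-lc point $x$.*

The case $V=0$ contains Langer's theorem, which is not used in the proof. The middle formula persists, with the opposite square root, for the opposite sign of $K_X+D$.

**Theorem 0.2.** *Let $X$ be a normal projective surface with a boundary $D$ such that $-(K_X+D)$ is nef. Then*
$$e_{\rm orb}(X,D)\ge-\sqrt{V\cdot(K_X+D)^2}-V .$$

Both theorems are sharp in their whole range. Every nonnegative rational value of $\sqrt{(K_X+D)^2/V}$ occurs for a pair on $\mathbb P^2$ giving equality, and the third bound of Theorem 0.1 is attained in the limit. Hence neither right-hand side can be replaced by a larger continuous homogeneous function of $(K_X+D)^2$ and $V$. Without a positivity hypothesis these two numbers give no lower bound at all (see Section 6).

Langer expected equality in his theorem to reflect a metric of constant curvature. Such a metric exists in the interior of the first range, whatever the singularities are.

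**Theorem 0.3.** *If equality holds in Theorem 0.1 and $(K_X+D)^2>\frac94V$, then $X-(\operatorname{Sing}X\cup\operatorname{Supp}D)$ carries a Kähler metric of constant negative holomorphic sectional curvature.*

The metric is in general incomplete, and we do not prove a converse.

The later extensions of Langer's inequality in [GT] and [Li] remain within lc pairs. Miyaoka [Mi2] allows an arbitrarily singular curve on a smooth surface of nonnegative Kodaira dimension, with an inequality expressed through the geometric genus. The use of $-P\cdot P$ in inequalities of Miyaoka–Yau type goes back to Wahl [Wa3]. Recent work on local Chern classes and their applications includes [La3] and [Du]. For quotient singularities and $D=0$, Theorem 0.2 is due to Keel and McKernan [KeM]. For klt pairs with standard coefficients, stronger forms of Theorem 0.3 are known ([KNS], [CGG]).

Applying Langer's theorem on an lc modification gives, for $(K_X+D)^2\ge V$, the correction $\frac13V$ in place of $\frac14V$, with the non-lc points counted as $0$. Theorem 0.1 is false if those points are counted as $0$ (Example 6.5), so its proof has to use their analytic structure.

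We do this by elementary transformations of the sheaf of logarithmic forms along the exceptional curves. As in Langton's argument [Lg], each step follows a Harder–Narasimhan filtration. On a highly ramified covering the steps are small, and the second Chern class can be controlled along the way. We then apply the classical inequalities of Miyaoka and Bogomolov to the resulting sheaf.

Section 1 collects facts on Chern classes. Section 2 sets up the coverings and the transformations, and Section 3 contains the main construction. Theorems 0.1 and 0.2 are proved in Section 4 and Theorem 0.3 in Section 5. Section 6 gives the examples.

*Notation.* Pull backs and intersection numbers on normal surfaces are Mumford's; for Zariski decompositions on them see [Sa]. We write
$$L=K_X+D,\qquad e=e_{\rm orb}(X,D),\qquad v=\sqrt V,\qquad \eta=\sum_{x\text{ not lc}}e_{\rm orb}(x;X,D).$$
The components of $E$ are $E_i$. We put $Z=\sum z_iE_i$ and $d_i=-ZE_i\ge0$. The *positive cone* consists of the classes with positive square and positive degree on an ample divisor. Such classes are big.

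## 1. Preliminaries

In this section we show that relatively ample bundles have nonpositive local second Chern class, and we state the known inequalities that we need.

**1.1.** Let $g\colon S\to Y$ be a resolution of a normal projective surface, $y\in Y$, and $\mathcal G$ a vector bundle on $S$. Let $\chi(y,\mathcal G)$ be the sum of the lengths of $(g_*\mathcal G)^{**}/g_*\mathcal G$ and $R^1g_*\mathcal G$ at $y$. Let $c_1(y,\mathcal G)$ be the $\mathbb Q$-divisor supported over $y$ with the same degrees as $\det\mathcal G$ on the curves over $y$. In rank 2, following [La2, Definition 1.3], put
$$c_2(y,\mathcal G)=\frac14c_1(y,\mathcal G)^2+\frac34\liminf_{m\to\infty}\frac{\chi(y,S^{2m}\mathcal G(-m\det\mathcal G))}{m^3}.$$
Under twists by line bundles this number changes like an ordinary second Chern class. Under a finite covering it is multiplied by the degree, if one sums over the preimages of $y$ ([La2, Theorem 1.6]).

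The following lemma is essentially contained in [Wa2].

**Lemma 1.2.** *If $0\to M\to\mathcal G\to Q\to0$ is an extension of line bundles, then $c_2(y,\mathcal G)\le c_1(y,M)\,c_1(y,Q)$.*

*Proof.* The long exact sequences show that $\chi(y,\cdot)$ is subadditive in extensions. The bundle $S^{2m}\mathcal G(-m\det\mathcal G)$ has a filtration with quotients $R^{\otimes j}$, $|j|\le m$, where $R=M\otimes Q^{-1}$. The local Riemann–Roch theorem for line bundles (see [Wa2]) gives $\chi(y,R^{\otimes j})=-\frac12j^2c_1(y,R)^2+O(|j|)$. Summing over $j$ we obtain $4c_2(y,\mathcal G)\le c_1(y,\mathcal G)^2-c_1(y,R)^2$, Q.E.D.

**Lemma 1.3.** *If a rank 2 bundle $\mathcal G$ is ample on every $g$-exceptional curve, then $c_2(y,\mathcal G)\le0$ for all $y$.*

*Proof.* The tautological class $\xi$ on $\mathbb P(\mathcal G)$ is ample over $Y$. After twisting by a line bundle from $Y$ we may assume that it is ample. Take a general $S'\in|m\xi|$ with $m\gg0$. It is smooth. It is also finite over $S$, because a general section of the globally generated bundle $S^m\mathcal G$ has no zeros. Write $q\colon S'\to S$ for the projection.

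By Bertini's theorem, $C'=q^*C$ is an integral curve for every exceptional curve $C$. We have
$$\xi\cdot C'=m\deg\mathcal G|_C=q^*\det\mathcal G\cdot C'.$$
So the kernel of $q^*\mathcal G\to\mathcal O_{S'}(\xi)$ has degree $0$ on all curves contracted by $gq$. Now apply Lemma 1.2 to the Stein factorization of $gq$ and use multiplicativity, Q.E.D.

**Theorem 1.4** ([Bo]). *Let $\mathcal H$ be a rank 2 bundle on a smooth projective surface with $4c_2<c_1^2$. Then there is a saturated line subsheaf $M\subset\mathcal H$ such that $2M-c_1$ lies in the positive cone. It satisfies $c_2\ge M(c_1-M)$.*

**Theorem 1.5.** *Let $\Sigma$ be a reduced simple normal crossing (snc) divisor on a smooth projective surface $S$.*

1. (Bogomolov–Sommese; [EV, Corollary 6.9]) *No line subsheaf of $\Omega_S(\log\Sigma)$ is big.*
2. (Miyaoka [Mi1]; see also [La1, Theorem 0.1]) *Let $\mathcal H\subset\Omega_S(\log\Sigma)$ be locally free of rank 2. If $c_1(\mathcal H)$ is big, with negative part $N'$, then $3c_2(\mathcal H)-c_1(\mathcal H)^2\ge-\frac14N'^2\ge0$.*

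Let $\Theta$ be an snc boundary on $\tilde X$ and let $\pi$ be a finite covering such that $\pi^*\Theta$ is integral. We write $\pi^*\Omega(\log\Theta)$ for the sheaf of [La2, Section 2]. If locally $\Theta=\sum b_j\{x_j=0\}$, it is freely generated by the pull backs of the forms $x_j^{-b_j}dx_j$.

**Theorem 1.6** ([CP, Theorem 1.3]). *Assume that $K_{\tilde X}+\Theta$ is pseudoeffective. Then $M\cdot\pi^*A\le\pi^*(K_{\tilde X}+\Theta)\cdot\pi^*A$ for every line subsheaf $M\subset\pi^*\Omega(\log\Theta)$ and every nef divisor $A$ on $\tilde X$.*

The reference treats Kawamata coverings. The general case follows on a common covering, since finite pull backs multiply minimal slopes by the degree.

## 2. Coverings and elementary transformations

Here we fix the coverings used in the rest of the paper and describe the effect of a single transformation.

**2.1.** Fix $f$ and a reduced snc divisor $\Gamma=\sum\Gamma_j$ on $\tilde X$ containing $\operatorname{Supp}\Delta$. Let $n$ run through the sufficiently divisible positive integers.

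For each $n$ take Kawamata's covering $\pi\colon S\to\tilde X$ ([KMM, Theorem 1-1-1]). It is obtained by extracting $n$-th roots of equations of the divisors $\Gamma_j+H_{jk}$, $k=1,2$, where the $H_{jk}$ are general very ample curves with $\Gamma_j+H_{jk}$ divisible by $n$ in $\operatorname{Pic}\tilde X$. The surface $S$ is smooth, $\Sigma=\pi^{-1}(\Gamma)$ is snc, and $\pi^*E_i=nF_i$ with $F_i$ smooth.

The Galois group is abelian and is generated by the inertia groups of the $H_{jk}$. Each of these groups fixes a point of $F_i$. Hence $F_i$ is connected.

Put $\mathcal F=\pi^*\Omega(\log\Delta)$. Then $\pi^*\Omega_{\tilde X}(\log E)\subset\mathcal F\subset\Omega_S(\log\Sigma)$, and there are residue maps $\mathcal F|_{F_i}\to\mathcal O_{F_i}$. A *modification* of $\mathcal F$ is a locally free sheaf of rational sections of $\mathcal F$ that agrees with $\mathcal F$ outside $\bigcup F_i$.

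**2.2.** We divide all intersection numbers and Chern numbers on $S$ by $\deg\pi$, and we identify divisors on $X$ and $\tilde X$ with their pull backs. Thus $F_i=\frac1nE_i$. For a rank 2 bundle $\mathcal G$ let $\mu_i^+(\mathcal G)\ge\mu_i^-(\mathcal G)$ be the maximal and minimal slopes of $\mathcal G|_{F_i}$, multiplied by $n/\deg\pi$. Then
$$\mu_i^+(\mathcal G)+\mu_i^-(\mathcal G)=c_1(\mathcal G)E_i,$$
and $\mathcal G|_{F_i}$ is ample if and only if $\mu_i^-(\mathcal G)>0$.

All implied constants are independent of $n$. For divisors, $O(1/n)$ means a combination of the $E_i$ with coefficients $O(1/n)$.

Let $S\to Y\to X$ be the Stein factorization. For $x\in f(E)$ let $c_2(x,\mathcal G)$ be the sum of the numbers $c_2(y,\mathcal G)$ over the points $y$ above $x$, divided by $\deg\pi$. By [La2, 1.7, 3.1, 3.5 and 3.6], every modification $\mathcal G$ satisfies
$$c_2(\mathcal G)=e+\sum_{x\in f(E)}c_2(x,\mathcal G),\qquad\text{and}\qquad c_2(x,\mathcal F)=-e_{\rm orb}(x;X,D).\tag{2.2.1}$$
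We also fix an effective integral exceptional divisor $B$ on $\tilde X$ with $BE_i<0$ for all $i$.

**Lemma 2.3.** *Let $\mathcal G$ be a modification with $c_1(\mathcal G)E_i=O(1)$ and $\mu_i^-(\mathcal G)\ge-O(1/n)$ for all $i$. Then $c_2(x,\mathcal G)\le O(1/n)$ for all $x$.*

*Proof.* For a large integer $c$ independent of $n$, the bundle $\mathcal G(-\frac cnB)$ is ample on all $F_i$. This twist changes $c_2(x,\cdot)$ by $O(1/n)$, so Lemma 1.3 gives the result, Q.E.D.

Suppose that $\mathcal G|_{F_i}$ is unstable, with Harder–Narasimhan sequence $0\to K\to\mathcal G|_{F_i}\to Q\to0$. We then put $\mathcal G^-=\ker(\mathcal G\to Q)$, $\mathcal G^+=\mathcal G^-(F_i)$ and $\delta=1/n$. If $\mathcal G|_{F_i}$ is semistable, we put $\mathcal G^\pm=\mathcal G(\pm F_i)$ and $\delta=2/n$. In both cases $\mathcal G^-\subset\mathcal G\subset\mathcal G^+$ and $c_1(\mathcal G^\pm)=c_1(\mathcal G)\pm\delta E_i$. We call these operations *lowering* and *raising* along $F_i$. Let $b=\max_i(-E_i^2)$.

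**Lemma 2.4.**

1. *We have $\mu_i^+(\mathcal G^-)\le\max\{\mu_i^+(\mathcal G),\ \mu_i^-(\mathcal G)+b/n\}$, and $\mu_j^+(\mathcal G^-)\le\mu_j^+(\mathcal G)$ for $j\ne i$.*
2. *We have $\mu_i^-(\mathcal G^+)\ge\min\{\mu_i^-(\mathcal G),\ \mu_i^+(\mathcal G)-b/n\}$, and $\mu_j^-(\mathcal G^+)\ge\mu_j^-(\mathcal G)$ for $j\ne i$.*
3. *We have $c_2(\mathcal G^+)=c_2(\mathcal G)+\delta\mu_i^-(\mathcal G)+O(1/n^2)$. In the unstable case $c_2(\mathcal G^-)=c_2(\mathcal G)-\delta\mu_i^+(\mathcal G)$.*

*Proof.* The semistable case is immediate. In the unstable case the assertions on $F_i$ follow from the exact sequences
$$0\to Q(-F_i)\to\mathcal G^-|_{F_i}\to K\to0,\qquad 0\to Q\to\mathcal G^+|_{F_i}\to K(F_i)\to0 .$$
On $F_j$ the maps $\mathcal G^-\to\mathcal G\to\mathcal G^+$ are generically isomorphisms, which gives the assertions for $j\neq i$. Before normalization, lowering changes $c_2$ by $-\deg K$ and raising changes it by $\deg Q$. This gives (3), Q.E.D.

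## 3. Subsheaves of the sheaf of logarithmic forms

The aim of this section is Theorem 3.3. We first lower $\mathcal F$ until it is almost nef on the exceptional curves, and then raise it in the direction of $Z$.

**Proposition 3.1.** *There is a Galois invariant modification $\mathcal G_0\subset\mathcal F$ such that*

1. *$c_1(\mathcal G_0)=L-Z+O(1/n)$;*
2. *$\mu_i^-(\mathcal G_0)\ge-O(1/n)$ for all $i$;*
3. *$c_2(x,\mathcal G_0)=-e_{\rm orb}(x;X,D)$ at every non-lc point $x$.*

*Proof.* Run the minimal model program for $(\tilde X,\Delta)$ over $X$ ([KM, Theorem 3.47]). It gives $\mathbb Q$-factorial surfaces $\tilde X=X_0\to X_1\to\dots\to X_r$, where after renumbering the $k$-th step contracts $E_k$. Let $L_k$ be the pull back to $\tilde X$ of the log canonical divisor of $X_k$. Then
$$L_{k-1}E_k<0,\qquad L_kE_j=0\ \ (j\le k),\qquad L_r=L-Z,$$
and $L_0-L_k$ is supported on $E_1\cup\dots\cup E_k$.

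Call a modification *$k$-admissible* if it is obtained from $\mathcal F$ by successive lowerings along curves $F_j$ with $j\le k$, each performed when $\mu_j^-<0$. The cokernel of such a lowering is a semistable bundle of negative degree on $F_j$, so it has no sections. Hence a $k$-admissible $\mathcal G$ has the same sections as $\mathcal F$ over the preimage of any open subset of $X_k$.

Let $i>k$, let $y\in X_k$ lie on the image of $E_i$, and let $h$ be a local equation at $y$ of a positive multiple of this image. The zeros of $h$ on $\tilde X$ lie in $E$. So $dh/h$ is a section of $\mathcal F$, hence of $\mathcal G$, near the fibre over $y$. Its residue along $F_i$ is a nonzero constant. Therefore the residue map $\mathcal G|_{F_i}\to\mathcal O_{F_i}$ is surjective, and
$$\min\{0,c_1(\mathcal G)E_i\}\le\mu_i^-(\mathcal G)\le\mu_i^+(\mathcal G)\le\max\{0,c_1(\mathcal G)E_i\}\qquad(i>k).\tag{3.1.1}$$

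Starting from $\mathcal F_0=\mathcal F$, we construct $k$-admissible bundles $\mathcal F_k$ such that
$$c_1(\mathcal F_k)=L_k+O(1/n)\qquad\text{and}\qquad\mu_j^-(\mathcal F_k)\ge0\ \text{ for }j\le k.$$
Suppose that $\mathcal F_{k-1}$ is given. There is a constant $c\ge b$ such that $\mu_j^+(\mathcal F_{k-1})\le c/n$ for all $j\le k$. For $j<k$ this holds because $\mu_j^+\le c_1E_j=O(1/n)$. For $j=k$ it follows from (3.1.1) and $L_{k-1}E_k<0$.

As long as $\mu_j^-<0$ for some $j\le k$, lower along $F_j$. By Lemma 2.4(1) the bounds $\mu_j^+\le c/n$ persist. The first Chern class is $c_1(\mathcal F_{k-1})-W$, where $W\ge0$ is supported on $E_1\cup\dots\cup E_k$ and grows at each step. The numbers $-WE_j$, $j\le k$, are bounded above, so $-W^2$ is at most a constant times the sum of the coefficients of $W$. By negative definiteness $W$ is bounded, and the process stops.

The resulting bundle $\mathcal F_k$ has $0\le c_1(\mathcal F_k)E_j\le2c/n$ for $j\le k$. Since $c_1(\mathcal F_k)-L_k$ is supported on these curves, it is $O(1/n)$. This completes the induction.

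Put $\mathcal G_0=\mathcal F_r$. It is Galois invariant, because the curves $F_j$ and the Harder–Narasimhan filtrations are. Assertion (1) is proved. Assertion (2) holds by construction for $i\le r$, and by (3.1.1) and $L_rE_i\ge 0$ for $i>r$.

Finally let $x$ be a non-lc point. Then $Z\neq0$ over $x$, so the fibre of $X_r\to X$ over $x$ is a connected curve. Any $E_j$ over $x$ with $j\le r$ is contracted to a point $y$ of this curve. The form $dh/h$ chosen above at $y$ is a section of every $r$-admissible $\mathcal G$, and it has nonzero constant residue along $F_j$ as well. Hence $\mathcal G|_{F_j}\simeq\mathcal O_{F_j}\oplus Q$.

We lower along $F_j$ only when $\deg Q<0$, and then $\mu_j^+=0$. By Lemma 2.4(3) such a step does not change $c_2$. By (2.2.1) it does not change $c_2(x,\cdot)$ either. Thus $c_2(x,\mathcal G_0)=c_2(x,\mathcal F)$, Q.E.D.

Together with Lemma 2.3 this proves, at non-lc points, the nonnegativity predicted in [La2, Conjecture 7.9].

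**Corollary 3.2.** *If $(X,D)$ is not lc at $x$, then $e_{\rm orb}(x;X,D)\ge0$. In particular $\eta\ge0$.*

**Theorem 3.3.** *Fix a real number $0\le t<1$. There is a Galois invariant modification $\mathcal H\subset\mathcal F$, ample on every $F_i$, such that*
$$c_1(\mathcal H)=L-(1+t)Z+O(1/n),\qquad c_2(\mathcal H)\le e-(1-t)^2\eta-tV+O(1/n).$$

*Proof.* Apply Lemma 2.3 at the lc points and Proposition 3.1(3) at the others. Then (2.2.1) gives
$$c_2(\mathcal G_0)\le e-\eta+O(1/n).\tag{3.3.1}$$
If $Z=0$, then $\eta=0$ and we can take $\mathcal H=\mathcal G_0(-\frac cnB)$ with $c$ large. Assume that $Z\ne0$, and let $I=\{i: z_i>0\}$.

*Step 1: a chain of raisings.* We construct $\mathcal G_0\subset\mathcal G_1\subset\dots\subset\mathcal G_q$. Given $\mathcal G_k$, let $T_k=\sum_{i\in I}\tau_iE_i$ be the zero divisor of $\det\mathcal G_0\to\det\mathcal G_k$, and put $s_k=\min_{i\in I}\tau_i/z_i$. If $s_k\ge1$, stop. Otherwise raise $\mathcal G_k$ along a curve $F_i$ at which the minimum is attained.

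By induction $s_kz_i\le\tau_i\le s_kz_i+2/n$ for all $i\in I$, and $0\le s_{k+1}-s_k\le O(1/n)$. So the chain ends with $s_q=1+O(1/n)$, and uniformly in $k$ we have
$$T_k=s_kZ+O(1/n),\qquad c_1(\mathcal G_k)E_i=(1-s_k)d_i+O(1/n).$$
In particular $\mu_i^-(\mathcal G_k)\le\frac12(1-s_k)d_i+O(1/n)$ and $\mu_i^+(\mathcal G_k)\ge\frac12(1-s_k)d_i-O(1/n)$. Since $(1-s_k)d_i$ is nonincreasing in $k$, Lemma 2.4(2) yields a constant $c$ such that
$$\mu_i^-(\mathcal G_l)\ge\min\Big\{\mu_i^-(\mathcal G_k),\ \tfrac12(1-s_l)d_i-\tfrac cn\Big\}\qquad\text{for all $i$ and all }k\le l.\tag{3.3.2}$$
Taking $k=0$, we see that $\mu_i^-(\mathcal G_l)\ge-O(1/n)$ for all $l$. By Lemma 2.3 and (2.2.1),
$$c_2(\mathcal G_q)\le e+O(1/n).\tag{3.3.3}$$

*Step 2: interpolation.* Let $m$ be the first index with $s_m\ge t$, so that $s_m=t+O(1/n)$. Put $u=1-t$ and $\rho_i=\max\{0,\mu_i^-(\mathcal G_m)\}/u$. Then
$$0\le\rho_i\le\tfrac12d_i+O(1/n),\qquad \mu_i^-(\mathcal G_m)=u\rho_i+O(1/n).$$
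We claim that
$$\begin{aligned}\mu_i^-(\mathcal G_k)&\le(1-s_k)\rho_i+O(1/n)&&\text{for }k<m,\\ \mu_i^-(\mathcal G_k)&\ge(1-s_k)\rho_i-O(1/n)&&\text{for }m\le k<q.\end{aligned}$$
The second inequality follows from (3.3.2) for the indices $m\le k$, because $0<1-s_k\le u$. For the first, apply (3.3.2) to $k<m$. Either $\mu_i^-(\mathcal G_k)\le u\rho_i\le(1-s_k)\rho_i$, or $\frac12d_i\le\rho_i+O(1/n)$. In the latter case use $\mu_i^-(\mathcal G_k)\le\frac12(1-s_k)d_i+O(1/n)$.

A step along $F_i$ is taken when $s_k=\tau_i/z_i$. It increases $\tau_i$ by $\delta$, and it changes $c_2$ by $\delta(\mu_i^-(\mathcal G_k)+O(1/n))$. Adding up the steps therefore gives Riemann sums for the integrals $z_i\rho_i\int(1-s)\,ds$ over $[0,t]$ and $[t,1]$. With $R=\frac12\sum z_i\rho_i$ we get
$$c_2(\mathcal G_m)\le c_2(\mathcal G_0)+(1-u^2)R+O(1/n),\qquad c_2(\mathcal G_m)\le c_2(\mathcal G_q)-u^2R+O(1/n).$$
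Add these inequalities with weights $u^2$ and $1-u^2$. The term $R$ cancels, and (3.3.1) and (3.3.3) give
$$c_2(\mathcal G_m)\le e-u^2\eta+O(1/n).$$

*Step 3: return to $\mathcal F$.* By Cramer's rule, $\mathcal G_m(-T_m)\subset\mathcal G_0\subset\mathcal F$. We have $\mu_i^-(\mathcal G_m)\ge -O(1/n)$ and $-T_mE_i=td_i+O(1/n)$. So for a large fixed integer $c$ the bundle $\mathcal H=\mathcal G_m(-T_m-\frac cnB)$ is ample on all $F_i$. Since $c_1(\mathcal G_m)=L-uZ+O(1/n)$, the class $c_1(\mathcal H)$ is as stated, and
$$c_2(\mathcal H)=c_2(\mathcal G_m)+(ut+t^2)Z^2+O(1/n)=c_2(\mathcal G_m)-tV+O(1/n),$$
Q.E.D.

## 4. Inequalities for orbifold Euler numbers

In this section we prove a more precise form of Theorems 0.1 and 0.2.

**Theorem 4.1.** *If $L$ is pseudoeffective, let $L=P+N$ be its Zariski decomposition and put $p=\sqrt{P^2}$. If $-L$ is nef, put $P=L$, $N=0$ and $p=-\sqrt{P^2}$.*

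1. *If $0\le t<1$ and $p>(1+t)v$, then*
$$e\ge\tfrac13\big(p^2-(1-t+t^2)V\big)+\tfrac14N^2+(1-t)^2\eta .$$
2. *If $p\le v$, then $e\ge v(p-v)+\frac14N^2+\eta$.*

*Proof.* Choose $f$ and $\Gamma$ so that $\Gamma$ contains the support of $f^*N$. Then $\frac12N$ is an effective integral divisor on $S$, of degree $0$ on each $F_i$. Following Miyaoka, we twist the bundle of Theorem 3.3 by $-\frac12N$. We obtain a bundle $\mathcal H\subset\mathcal F$, ample on the $F_i$, whose Chern classes satisfy
$$c_1=P-(1+t)Z+O(1/n),\qquad c_2\le e-\tfrac14N^2-(1-t)^2\eta-tV+O(1/n).\tag{4.1.1}$$

(1) For large $n$ we have $c_1^2>0$ and $c_1P>0$, so $c_1$ is big. Theorem 1.5(2) gives $3c_2\ge p^2-(1+t)^2V-O(1/n)$. Substitute (4.1.1) and let $n\to\infty$.

(2) Take $t=0$. It suffices to show that $c_2\ge v(p-v)-o(1)$ as $n\to\infty$. Write $c_1=P-Z'$ with $Z'=Z+O(1/n)$ exceptional, and put $v'=\sqrt{-Z'^2}$. Since $Z'E_i<0$ for all $i$, the divisor $Z'$ is effective.

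If $4c_2\ge c_1^2=p^2-v'^2$, we are done, because $\frac14(p+v)(p-v)\ge v(p-v)$.

Otherwise take $M\subset\mathcal H$ as in Theorem 1.4 and put $G=2M-c_1$. By Theorem 1.5(1), $M$ is not big. As $M$ is saturated, the map $M|_{F_i}\to\mathcal H|_{F_i}$ is nonzero. Hence $ME_i\le\mu_i^+(\mathcal H)\le c_1E_i=-Z'E_i$, and so
$$MZ'\le v'^2.\tag{4.1.2}$$

*Case 1: $P$ is nef.* Write $M=M_0-W$, where $W$ is exceptional and $M_0E_i=0$ for all $i$. Put $w=\sqrt{-W^2}$. The Cauchy–Schwarz inequality and (4.1.2) give $MZ'=-WZ'\le v'\min\{w,v'\}$.

Let $H$ be the pull back of an ample divisor on $X$. The class $G_0=2M_0-P$ is the projection of $G$ orthogonal to the exceptional curves. Thus $G_0^2\ge G^2>0$ and $G_0H=GH>0$, so $G_0$ lies in the positive cone.

It follows that $MH>0$. Since $M$ is not big, $M^2\le0$, that is, $M_0^2\le w^2$. By the Hodge index theorem,
$$\sqrt{G_0^2}+p\le\sqrt{(G_0+P)^2}=2\sqrt{M_0^2}\le2w .$$
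Therefore
$$G^2=G_0^2+(2W-Z')^2\le(2w-p)^2-4w^2+4MZ'-v'^2=c_1^2-4wp+4MZ'.$$
We conclude that
$$c_2\ge\tfrac14(c_1^2-G^2)\ge wp-MZ'\ge(p-v')\min\{w,v'\}\ge\min\{0,\,v'(p-v')\}.$$
The last expression tends to $v(p-v)$.

*Case 2: $A=-L$ is nef.* If $M^2>0$, then $-M$ lies in the positive cone, because $M$ is not big. In that case $c_2\ge M(c_1-M)=M^2-MG>0$, and we are done. If $M^2\le0$, then (4.1.2) gives
$$c_2\ge-MA-MZ'-M^2\ge-MA-v'^2 .$$
So it remains to prove that $MA\le v\sqrt{A^2}=-vp$.

Let $H$ be ample on $X$. Put $A_\varepsilon=A+\varepsilon H$ for rational $\varepsilon>0$, and take a rational $\lambda>v/\sqrt{A_\varepsilon^2}$. Then $\lambda A_\varepsilon-Z$ lies in the positive cone. For an ample $\mathbb Q$-divisor $H'$ on $\tilde X$, choose an effective $\Theta\sim_{\mathbb Q}A+\lambda A_\varepsilon+H'$ such that $\Delta+\Theta$ is an snc boundary.

Since $K_{\tilde X}+\Delta\ge-A-Z$, the divisor $K_{\tilde X}+\Delta+\Theta$ is big. Apply Theorem 1.6 to $\Delta+\Theta$, on a covering of $S$ where $\Theta$ becomes integral. This gives
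$$MA\le(K_{\tilde X}+\Delta+\Theta)A=\lambda A_\varepsilon A+H'A\le\lambda A_\varepsilon^2+H'A .$$
Now let $H'\to0$, then $\lambda\to v/\sqrt{A_\varepsilon^2}$, and finally $\varepsilon\to0$, Q.E.D.

Theorem 0.2 follows from Theorem 4.1(2) and Corollary 3.2.

*Proof of Theorem 0.1.* Keep $V$ fixed and write the asserted lower bound as $\Psi(L^2)$. If $p>v$, let $t$ increase to $\min\{\frac12,\frac pv-1\}$ in Theorem 4.1(1), where $\frac p0=\infty$. If $p\le v$, use Theorem 4.1(2). Since $\eta\ge0$, in both cases
$$e\ge\Psi(P^2)+\tfrac14N^2+\tfrac14\eta .$$
The function $\Psi$ is continuous. Its derivative is $\frac14$ on the negative half line and at least $\frac13$ on the positive one. As $L^2=P^2+N^2$ and $N^2\le0$, we get $e\ge\Psi(L^2)$. If $L^2\ge0$, we even get
$$e\ge\Psi(L^2)-\tfrac1{12}N^2+\tfrac14\eta .$$
Equality then forces $N=0$ and $\eta=0$, and Corollary 3.2 finishes the proof, Q.E.D.

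## 5. The case of equality

Here we prove Theorem 0.3. We pass to a limit of the bundles of Theorem 3.3 and apply Simpson's uniformization argument [Si] in its parabolic form. For a similar use of parabolic bundles see [Pa].

We need Mochizuki's theorem [Mo, Theorem 1.4]. It says that a slope stable parabolic Higgs bundle on a projective snc pair, with real weights and vanishing parabolic $c_1$ and $ch_2$, has an adapted pluriharmonic metric, unique up to a constant factor.

*Proof of Theorem 0.3.* Let $U=X-(\operatorname{Sing}X\cup\operatorname{Supp}D)$. Choose $f$ to be an isomorphism over $U$, and take $\Gamma=\operatorname{Supp}\Delta$. Put $C=L-\frac32Z$. By Theorem 0.1 the divisor $L$ is nef, so $C$ lies in the positive cone.

Let $\mathcal H_n$ be the bundle of Theorem 3.3 for $t=\frac12$. Then $c_1(\mathcal H_n)\to C$, and the assumed equality gives $c_2(\mathcal H_n)\le\frac13C^2+O(1/n)$. By Theorem 1.5(2), $c_2(\mathcal H_n)\to\frac13C^2$ and the squares of the negative parts tend to $0$. By continuity of the volume, $C$ is nef.

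*Step 1: the limit.* The bundle $\mathcal H_n$ is Galois invariant, so it corresponds to a parabolic bundle on $(\tilde X,\Gamma)$ with the same Chern numbers (see [Bi], [IS]). At the generic point of $F_i$ it is generated by $x_i^{-\alpha_{i1}}\omega_{i1}$ and $x_i^{-\alpha_{i2}}\omega_{i2}$. Here $x_i$ is an equation of $E_i$, the $\omega_{ij}$ are rational 1-forms on $\tilde X$, and $0\le\alpha_{i1}\le\alpha_{i2}<1$.

Let $\Pi_n$ be the polytope defined by $0\le\alpha_{i1}\le\alpha_{i2}\le1$ and by those equalities $\alpha_{i1}=0$, $\alpha_{i1}=\alpha_{i2}$ that hold for $\mathcal H_n$. Keeping the forms $\omega_{ij}$ and varying the weights gives parabolic bundles $\mathcal H_n(\alpha)$ for $\alpha\in\Pi_n$. They all lie in $\Omega_{\tilde X}(\log\Gamma)$, since this condition only says that $\alpha_{ij}$ is at most the integer $\operatorname{ord}_{E_i}\omega_{ij}$, computed in $\Omega_{\tilde X}(\log\Gamma)$.

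We have $c_1(\mathcal H_n(\alpha))=K_{\tilde X}+\Delta+\sum(\alpha_{i1}+\alpha_{i2}-k_i)E_i$ with bounded integers $k_i$. By the formula for parabolic Chern classes ([IS], [Mo, Chapter 3]), $c_2(\mathcal H_n(\alpha))$ is a polynomial of degree at most 2 in the free weights. The denominators of its coefficients are bounded in terms of $D$. The coefficients themselves are bounded, for the following reasons.

- The quadratic part depends only on $\Pi_n$, on the numbers $E_i^2$, and on the relative position of the filtrations at the nodes of $E$.
- At the original weights, each first derivative is the normalized degree of a direct summand of some $\mathcal H_n|_{F_i}$, namely an eigenbundle of the inertia group. It lies between $0$ and $c_1(\mathcal H_n)E_i$.
- The value at the original weights converges.

So only finitely many triples consisting of $\Pi_n$ and the two functions $c_1$, $c_2$ occur. Pass to a subsequence on which the triple is constant and the original weights converge to some $\alpha$. For any $n$ in it, $\mathcal H=\mathcal H_n(\alpha)$ satisfies
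$$c_1(\mathcal H)=C,\qquad c_2(\mathcal H)=\tfrac13C^2 .$$

*Step 2: stability.* Give $\mathcal E=\mathcal H\oplus\mathcal O$ the Higgs field $\theta$ induced by $\mathcal H\subset\mathcal O\otimes\Omega_{\tilde X}(\log\Gamma)$. Its proper saturated invariant subsheaves are $\mathcal O$ and the sheaves $M\oplus\mathcal O$, where $M\subset\mathcal H$ is saturated of rank one.

Such an $M$ is not big, by Theorem 1.5(1). Moreover $c_2(\mathcal H)\ge M(C-M)$: for rational weights this is seen on a covering, and in general it follows by continuity.

Let $H_0$ be ample on $\tilde X$ and put $H=C+\varepsilon H_0$. If $MH>0$, then $M^2\le0$, and so $MC\le\frac13C^2$. The numbers $MH_0$ are bounded above. Hence for small rational $\varepsilon>0$ we have $MH<\frac23CH$ for all $M$. Since also $CH>0$, the Higgs bundle $\mathcal E$ is $H$-stable.

*Step 3: the metric.* Take a general very ample curve $\Theta$ with $K_{\tilde X}+\Theta$ divisible by 3 in $\operatorname{Pic}\tilde X$. There is a parabolic line bundle $\Lambda$ on $(\tilde X,\Gamma+\Theta)$ with $c_1(\Lambda)=-\frac13C$. Then $\mathcal E\otimes\Lambda$ is stable, with $c_1=0$ and $ch_2=\frac13C^2-c_2(\mathcal H)=0$. So it has an adapted pluriharmonic metric.

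This metric is also pluriharmonic for $-\theta$, and $\operatorname{diag}(1,-1)$ conjugates $\theta$ to $-\theta$. By uniqueness the two summands are orthogonal. We obtain a complex variation of Hodge structure of signature $(2,1)$ on $U-\Theta$ ([Si, Sections 8 and 9]). Its period map to the ball has differential $\theta$, so it is a local isomorphism. Thus the induced metric on $T_{U-\Theta}=\mathcal Hom(\mathcal H\otimes\Lambda,\Lambda)$ is Kähler, of constant negative holomorphic sectional curvature.

Another general choice of $\Theta$ changes $\Lambda$ by a parabolic line bundle with $c_1=0$, which carries an adapted flat metric. By uniqueness the metrics on the tangent bundle agree where both are defined. They therefore glue to a metric on $U$, Q.E.D.

## 6. Examples

We show that the inequalities are optimal. We use two local values from [La2, Theorems 8.3 and 8.7]. A node with coefficients $a_1,a_2$ has $e_{\rm orb}=(1-a_1)(1-a_2)$. Lines through the origin of $\mathbb C^2$ with total coefficient $a>2$ have $e_{\rm orb}=0$, and they contribute $(a-2)^2$ to $V$.

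For pairs on $\mathbb P^2$ put $p=\deg L$. The bounds of Theorems 0.1 and 0.2 then read $\frac13p^2-\frac14v^2$ for $p\ge\frac32v$, and $v(p-v)$ for $p\le\frac32v$.

**6.1. The range $p/v\ge\frac32$.** Let $C_1,C_2,C_3$ be the singular conics through four general points, and let $D=\frac a3(C_1+C_2+C_3)$ with $2<a\le3$. Then $p=2a-3$ and $v=2(a-2)$. The complement of the six lines has Euler number 2, so
$$e=2-6\left(1-\tfrac a3\right)+3\left(1-\tfrac a3\right)^2=\tfrac13a^2-1=\tfrac13p^2-\tfrac14v^2 .$$
The ratio $p/v$ takes every rational value $\ge\frac32$.

**6.2. The range $1<p/v\le\frac32$.** Add to $C_1+C_2+C_3$ smooth conics of the same pencil, with total coefficient $a-3\ge0$. At each base point the pencil is analytically a pencil of lines, so again $p=2a-3$ and $v=2(a-2)$. A smooth conic without the four base points has Euler number $-2$. Hence
$$e=2+2(a-3)=v(p-v).$$
The ratio $p/v$ takes every rational value in $(1,\frac32]$.

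**6.3. The range $p/v\le1$.** Take lines through one point with total coefficient $a>2$, and a line missing that point with coefficient $\beta\in[0,1]$. Then $p=a+\beta-3$, $v=a-2$ and
$$e=(2-a)(1-\beta)=v(p-v).$$
The ratio $p/v$ takes every rational value $\le1$, including the negative values relevant to Theorem 0.2.

**6.4. The range $L^2<0$.** Let $D$ be the sum of $k+2$ rulings of the cone $\mathbb P(1,1,k)$. Then $L\equiv0$ and $V=k$. The vertex has orbifold Euler number $0$ by [La2, Lemma 7.1], so $e=-k$.

Now make weighted blow ups with weights $(q,q+1)$ at $j$ general points. Each changes $e$ by $\frac1q+\frac1{q+1}-1$ and $L^2$ by $-\frac{4q}{q+1}$, and $L$ remains pseudoeffective. As $q\to\infty$, the triple $(L^2,V,e)$ tends to $(-4j,\,k,\,-j-k)$, which satisfies $e=\frac14L^2-V$.

**6.5. The non-lc local terms cannot be omitted.** For a reduced plane curve, the local orbifold Euler number is the difference $\mu-\tau$ of the Milnor and Tjurina numbers ([La2, Corollary 6.3]).

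For $m\ge4$, the arrangement $(x^m-y^m)(y^m-z^m)(z^m-x^m)=0$ has $m^2$ triple points and three $m$-fold points. Let $D$ be its image under a quadratic transformation centred at three general points. Then $D$ has degree $6m$ and three further ordinary points, of multiplicity $3m$. Thus
$$p=6m-3,\qquad V=31m^2+O(m),\qquad e-\eta=e_{\rm top}(\mathbb P^2-D)=2m^2+O(m).$$
Theorem 0.1 gives $e\ge(6\sqrt{31}-31)m^2+O(m)$, and $6\sqrt{31}-31>2.4$. So for large $m$ the theorem fails with $e-\eta$ in place of $e$.

**6.6. Some positivity is necessary.** Let $X$ be a geometrically ruled surface over a curve of genus $g\geq2$, and let $D$ be a section with $D^2=-k$. Then $V=0$, $e=2-2g$ and $L^2=k-4(g-1)$. Taking $k=4(g-1)+c$ with $c$ fixed and $g\to\infty$ keeps $L^2$ and $V$ constant, while $e\to-\infty$.
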